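\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PL}{\mathrm{PL}_+([0,1])}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\m}{\mathfrak{m}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\newtheorem{Definition}[Theorem]{\bf Definition}

\begin{document}

\title{On the Generation Problem and Maximal Subgroups\\ in the Thompson--Stein Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the generation problem and determine all maximal subgroups in the Thompson--Stein groups $F_{n_1,\dots,n_k}$, $k\ge2$. Besides the point stabilizers, there is exactly one conjugacy class of maximal subgroups of infinite index for each prime outside an explicit finite set, and it is defined by a congruence modulo that prime. Both results come from a rigidity theorem for groups of piecewise-linear homeomorphisms whose slopes at an endpoint form a non-cyclic group. As a further application, we show that every maximal subgroup of the group of all increasing piecewise-linear homeomorphisms of $[0,1]$ is the stabilizer of a point.
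\end{abstract}

\section{Introduction}\label{s:intro}

Thompson's group $F$ and the Higman--Thompson groups $F_n$ \cite{B} are the first members of a family of finitely presented groups studied by Stein \cite{St}. Let $n_1,\dots,n_k\ge2$ be multiplicatively independent integers, and put
\[
P=\langle n_1,\dots,n_k\rangle,\qquad A=\Z\big[\tfrac1{n_1\cdots n_k}\big],\qquad d=\gcd(n_1-1,\dots,n_k-1).
\]
The \emph{Thompson--Stein group} $F_{n_1,\dots,n_k}$ consists of the piecewise-linear homeomorphisms of $[0,1]$ whose slopes lie in $P$ and whose finitely many breakpoints lie in $A$. For $k=1$ these are the groups $F_n$. This paper is about all the remaining members of the family, the simplest of which is $F_{2,3}$.

The generation problem for a group asks for an algorithm that recognizes its finite generating sets. Golan \cite{G1,G2} found such an algorithm for $F$. Golan and E.~Sapir \cite{GS2} gave effective sufficient conditions for a finite set to generate $F_n$, and asked whether these conditions can be reduced to a criterion as short as the one for $F$. All of this work relies on the Stallings $2$-core, an automaton which reads the expansions of points in a single base. For $k\ge2$ there is no single base to work with. We show that its place is taken by one ideal of the ring $A$.

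Let $\ell$ be a prime which does not divide $dn_1\cdots n_k$. Choose a piecewise-linear homeomorphism $\phi\colon[0,1]\to[0,L]$ with slopes in $P$ and breakpoints in $A$, where $L\in\ell A$. Consider the elements $g\in F_{n_1,\dots,n_k}$ such that every affine piece $x\mapsto px+a$ of $\phi g\phi^{-1}$ satisfies
\[
a\equiv0\pmod{\ell A}.
\]
They form a subgroup, which we call a \emph{congruence subgroup of level $\ell$}. Our generation criterion is the following.

\begin{Theorem}\label{t:gen}
Let $G=F_{n_1,\dots,n_k}$ with $k\ge2$. Let $X\subseteq G$ and $H=\langle X\rangle$. Then $H=G$ if and only if the following conditions hold.
\begin{itemize}
\item[$(1)$] $H[G,G]=G$.
\item[$(2)$] $H$ does not fix any point of $(0,1)$.
\item[$(3)$] $H$ is not contained in a congruence subgroup.
\end{itemize}
For finite $X$, there is an algorithm which decides whether all three conditions hold. Hence the generation problem in $G$ is decidable.
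\end{Theorem}

Conditions $(1)$ and $(2)$ are read directly from the elements of $X$. Condition $(3)$ appears to involve infinitely many subgroups, but it reduces to the computation of one greatest common divisor.

Our second subject is maximal subgroups. Savchuk \cite{Sav1,Sav2} showed that the stabilizers of points of $(0,1)$ are maximal in $F$, and asked whether they are its only maximal subgroups of infinite index. Golan and M.~Sapir \cite{GS1} showed that they are not. Many more examples have since been found in $F$ \cite{G1,G2,AN2}, in $F_3$ \cite{AN}, and in every $F_n$ \cite{GS2,G3}. See also \cite{G4} for their finiteness properties and \cite{Mat} for groups related to Thompson's group $V$. Golan and E.~Sapir \cite[Section 6]{GS2} posed the problem of describing all maximal subgroups of infinite index in $F_n$. We solve this problem for every Thompson--Stein group with $k\ge2$.

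\begin{Theorem}\label{t:max}
Let $G=F_{n_1,\dots,n_k}$ with $k\ge2$. The maximal subgroups of $G$ are exactly the following.
\begin{itemize}
\item[$(1)$] The normal subgroups of prime index.
\item[$(2)$] The stabilizers of the points of $(0,1)$.
\item[$(3)$] The congruence subgroups.
\end{itemize}
For each prime $\ell\nmid dn_1\cdots n_k$, the congruence subgroups of level $\ell$ form one conjugacy class. They have infinite index and act minimally on $(0,1)$. Congruence subgroups of different levels are not isomorphic, and none is isomorphic to a Thompson--Stein group.
\end{Theorem}

For instance, $F_{2,3}$ has one conjugacy class of such subgroups for each prime $\ell\ge5$. To our knowledge, no complete list of maximal subgroups was previously known for any Thompson--Stein group. The last assertion of the theorem contrasts with the examples in $F_n$ discussed in \cite{GS2}, which are themselves Higman--Thompson groups.

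Both theorems rest on a result about arbitrary subgroups of $\PL$, the group of all increasing piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints. We say that $f\in\PL$ is \emph{locally in $H$} if every point of $(0,1)$ has a neighborhood on which $f$ coincides with an element of $H$.

\begin{Theorem}\label{t:rigid}
Let $H\le\PL$. Assume that $H$ fixes no point of $(0,1)$ and that the group of slopes of $H$ at $0$ is not cyclic.
\begin{itemize}
\item[$(1)$] There are an interval $U=(0,\varepsilon)$ and a group $\Gamma$ of increasing affine maps of $\R$, containing a dense group of translations, with the following property. If $\gamma$ is affine and $x,\gamma(x)\in U$, then $\gamma$ coincides near $x$ with an element of $H$ if and only if $\gamma\in\Gamma$.
\item[$(2)$] If $f_1,f_2\in\PL$ are locally in $H$ and have compact support in $(0,1)$, then $[f_1,f_2]\in H$.
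\end{itemize}
\end{Theorem}

Thus, whether an affine map occurs in $H$ does not depend on the place in $U$ where one looks for it. A maximal subgroup of infinite index in a Thompson--Stein group maps onto the abelianization, so it has all of $P$ as its group of slopes at $0$. This is why the theorem applies when $k\ge2$. It does not apply when $k=1$, and we make no claim about the problems of \cite{GS2} for $F_n$ itself.

Most of our arguments hold for an arbitrary non-cyclic group of slopes (Theorems \ref{t:criterion} and \ref{t:general}). In particular, Savchuk's question has a positive answer for the full piecewise-linear group.

\begin{Corollary}\label{c:PL}
The maximal subgroups of $\PL$ are exactly the stabilizers of the points of $(0,1)$.
\end{Corollary}

Several ideas in the proofs have earlier sources. The use of commutators of maps close to the identity to produce small translations is familiar from groups of analytic germs \cite{N}. Bieri and Strebel \cite{BS} used the density of the slope group in their study of isomorphisms. The proof of Theorem \ref{t:rigid}(2) follows the pattern of \cite[Section 7]{G1} and \cite[Section 3]{GS2}, and Lemma \ref{l:moving} is a form of the locally moving property of \cite{BMRT}. Lemma \ref{l:full} is an analogue of Golan's theorem \cite{G2} that the slope condition in the criterion for $F$ is redundant.

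The paper is organized as follows. Section \ref{s:pre} fixes notation and recalls the facts we need about the groups and their abelianizations. In Section \ref{s:rigid} we prove Theorem \ref{t:rigid}. In Section \ref{s:gen} we introduce congruence subgroups in general, prove the generation criterion and give the algorithm. Section \ref{s:max} contains the classification of maximal subgroups, and Section \ref{s:open} lists some open problems.

\section{Preliminaries}\label{s:pre}

\subsection{Piecewise-linear maps}

Functions are composed from right to left. We write $\Aff$ for the group of increasing affine maps of $\R$, and
\[
t_b(x)=x+b,\qquad d_p(x)=px .
\]
All piecewise-linear maps are increasing and have finitely many breakpoints. For such a map $h$, let $h_x^-,h_x^+\in\Aff$ be the \emph{pieces} of $h$ to the left and to the right of $x$. If they are equal, we write $h_x$. The \emph{jump} of $h$ at $x$ is $j_h(x)=h'(x^+)/h'(x^-)$. The chain rule gives
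\begin{equation}\label{e:chain}
j_{gh}(x)=j_g(h(x))\,j_h(x).
\end{equation}
The \emph{support} of $h$ is the closure of the set of points which it moves. An element of $\PL$ is \emph{compactly supported} if its support lies in $(0,1)$. Every commutator is compactly supported.

\begin{Remark}\label{r:push}
Suppose that a group of increasing homeomorphisms of an open interval has no fixed point. Then every orbit accumulates at both ends, since its infimum and supremum are fixed. In particular, every compact subset can be moved arbitrarily close to either end.
\end{Remark}

We will also use two elementary facts. A non-cyclic subgroup of $\R_{>0}$ is dense. Every element of a dense subgroup of $\R$ is a sum of arbitrarily small elements of that subgroup, all of the same sign.

\subsection{The groups $G_P$}

Let $P$ be a non-trivial subgroup of $\R_{>0}$ and let $A=\Z[P]$ be the subring of $\R$ which it generates. Let $A_0$ be the ideal of $A$ generated by the numbers $p-1$, $p\in P$. Every non-zero ideal of $A$ is dense in $\R$. The additive group $A/A_0$ is generated by $1$, and we call its elements \emph{classes}.

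\begin{Definition}
The group $G=G_P$ consists of the elements of $\PL$ with slopes in $P$ and breakpoints in $A$. We denote by $G_c$ its subgroup of compactly supported elements.
\end{Definition}

If $P=\langle n_1,\dots,n_k\rangle$, then $G_P=F_{n_1,\dots,n_k}$ and $A_0=dA$. If $P=\R_{>0}$, then $G_P=\PL$.

For an ideal $C$ of $A$, let $C\rtimes P$ be the group of maps $x\mapsto px+a$ with $p\in P$ and $a\in C$. When the slope of a map changes from $p$ to $p'$ at a point $y$, its constant term changes by $(p-p')y$. Hence:

\begin{Remark}\label{r:pieces}
If a piecewise-linear map fixes $0$ and has slopes in $P$ and breakpoints in an ideal $C$, then its pieces lie in $A_0C\rtimes P$. In particular, the pieces of the elements of $G$ lie in $A_0\rtimes P$, and $G$ preserves each class.
\end{Remark}

\begin{Lemma}[{\cite[Theorem A4.1]{BS}}]\label{l:BS}
Let $C$ be a non-zero ideal of $A$, and let $a<b$ and $a'<b'$ lie in $C$. There is a piecewise-linear homeomorphism $[a,b]\to[a',b']$ with slopes in $P$ and breakpoints in $C$ if and only if $(b-a)-(b'-a')\in A_0C$.
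\end{Lemma}

Using this lemma to interpolate on both sides of an interval, we obtain the following.

\begin{Corollary}\label{c:extend}
\begin{itemize}
\item[$(1)$] If $g\in G$ and $K\subseteq(0,1)$ is compact, then some element of $G_c$ coincides with $g$ on $K$.
\item[$(2)$] Let $C$ be a non-zero ideal, let $b\in A_0C$, and suppose that $x$ and $x+b$ lie in an open interval $V\subseteq(0,1)$. Then some element of $G$ with support in $V$ and breakpoints in $C$ coincides with $t_b$ near $x$.
\end{itemize}
\end{Corollary}

\subsection{Jumps and the abelianization}

For a class $c$, define
\[
\chi_c(g)=\prod_{x\in c\cap(0,1)}j_g(x).
\]
By \eqref{e:chain}, $\chi_c\colon G\to P$ is a homomorphism.

Let $a\in A$ and $p,\Delta\in P$. The \emph{bump} with these parameters has slope $p$ on $[a,a+\Delta]$, has slope $p^{-1}$ on $[a+\Delta,a+\Delta+p\Delta]$, and is the identity elsewhere. Its jumps are $p,p^{-2},p$, and they occur in the classes of $a$, $a+1$, $a+2$. Bumps show that $G$ has no fixed point in $(0,1)$.

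\begin{Lemma}\label{l:onto}
The homomorphism $g\mapsto(g'(0^+),g'(1^-))$ maps $G$ onto $P\times P$, and each $\chi_c$ maps $G$ onto $P$.
\end{Lemma}

\begin{proof}
For the first claim, use small bumps which start at $0$ or end at $1$. If there are at least three classes, a small bump which starts at a point of $c\cap(0,1)$ has $\chi_c=p$. Otherwise $c$ is the class of $0$ or of $1$. A small bump at that end of $[0,1]$ then has $\chi_c=p$ if there are two classes, and $\chi_c=p^{-1}$ if there is one.
\end{proof}

Stein \cite{St} proved that $F_{n_1,\dots,n_k}$ is finitely presented and that its abelianization is free abelian of rank $k(d+1)$. We use this in the following form.

\begin{Lemma}\label{l:ab}
Let $G=F_{n_1,\dots,n_k}$. The kernel of the homomorphism
\[
\pi\colon G\to P^{d+1},\qquad \pi(g)=\big(g'(0^+),(\chi_c(g))_{c\in A/A_0}\big),
\]
is $[G,G]$.
\end{Lemma}

\begin{proof}
The second difference operator on the real functions on $\Z/d\Z$ has rank $d-1$. So the compactly supported bumps generate a subgroup of rank $k(d-1)$ in $\pi(G)$. Since $g'(1^-)=g'(0^+)\prod_c\chi_c(g)$, the slopes at the two ends give a quotient of $\pi(G)$ of rank $2k$ in which this subgroup vanishes. Thus $\pi(G)$ has rank $k(d+1)$. By Stein's theorem, $\pi$ is injective on the abelianization.
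\end{proof}

\section{On subgroups with a non-cyclic group of slopes}\label{s:rigid}

In this section we prove Theorem \ref{t:rigid}. Let $H\le\PL$ have no fixed point in $(0,1)$, and assume that its group $P_0$ of slopes at $0$ is not cyclic. Fix $h_0\in H$ and $\varepsilon>0$ such that $h_0$ is linear on $[0,\varepsilon]$, with slope less than $1$. Put $U=(0,\varepsilon)$.

\begin{Lemma}\label{l:dilation}
For every $p\in P_0$ with $p\le1$, some element of $H$ coincides with $d_p$ on $U$.
\end{Lemma}

\begin{proof}
Let $h\in H$ have slope $p$ at $0$. Take $n$ so large that $h$ is linear on $h_0^n(U)$. Then $h_0^{-n}hh_0^n$ is as required.
\end{proof}

\begin{Lemma}\label{l:compact}
Some non-trivial element of $H$ has support in $U$.
\end{Lemma}

\begin{proof}
By Remark \ref{r:push}, it suffices to find a non-trivial commutator. Suppose that $H$ is abelian. The boundary in $(0,1)$ of the fixed set of $h_0$ is finite and $H$-invariant, so it is empty. Hence $h_0$ has no fixed point in $(0,1)$. By a theorem of Brin and Squier \cite{BrS}, the centralizer of such an element in $\PL$ is cyclic. This contradicts the assumption on $P_0$.
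\end{proof}

\subsection{The affine maps which occur in $H$}

\begin{Definition}
A map $\gamma\in\Aff$ is \emph{realized at $x$} if $x,\gamma(x)\in U$ and some element of $H$ coincides with $\gamma$ near $x$. Let $J\subseteq U$ be an open interval. A number $b$ is \emph{full on $J$} if $t_b$ is realized at $x$ whenever $x,x+b\in J$. We denote by $\Lambda(J)$ the additive group generated by the numbers $b$ which are full on $J$ and satisfy $|b|<|J|/2$. The interval $J$ is \emph{rich} if $\Lambda(J)$ is dense in $\R$.
\end{Definition}

Realized maps can be composed and inverted at the appropriate points. The set of points at which a given map is realized is open. By Lemma \ref{l:dilation}, for $p\in P_0$ the map $d_p$ is realized at $x$ whenever $x,px\in U$.

\begin{Lemma}\label{l:rich}
Let $J\subseteq U$ be an open interval.
\begin{itemize}
\item[$(1)$] Every element of $\Lambda(J)$ is full on $J$.
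\item[$(2)$] If $J$ is rich and $t_b$ is realized at a point $x$ with $x,x+b\in J$, then $b\in\Lambda(J)$.
\item[$(3)$] If $J$ is rich and $J'\subseteq J$ is an open interval, then $\Lambda(J')=\Lambda(J)$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(1)$ Write $b\in\Lambda(J)$ as a sum of numbers which are full on $J$ and have absolute value less than $|J|/2$. Let $x,x+b\in J$. It suffices to order the summands so that the resulting walk from $x$ to $x+b$ stays in $J$. As long as summands of both signs remain, take a positive one if the current point is in the left half of $J$, and a negative one otherwise. Once the remaining summands have the same sign, the walk proceeds monotonically to $x+b$.

$(2)$ Subtracting from $b$ a nearby element of $\Lambda(J)$ and using $(1)$, we may assume that $|b|<|J|/2$. Let $y,y+b\in J$. Choose $c\in\Lambda(J)$ with $y+c$ so close to $x$ that $t_b$ is realized at $y+c$ and $y+c,y+c+b\in J$. Then $t_b=t_{-c}t_bt_c$ is realized at $y$. So $b$ is full on $J$, and $b\in\Lambda(J)$.

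$(3)$ The group $\Lambda(J)$ is generated by its small elements, and these belong to $\Lambda(J')$ by $(1)$. The opposite inclusion follows from $(2)$.
\end{proof}

\begin{Lemma}\label{l:Urich}
The interval $U$ is rich. Moreover, $q\Lambda(U)=\Lambda(U)$ whenever $q$ is the slope of a realized map.
\end{Lemma}

\begin{proof}
We first find one rich interval. Let $f$ be given by Lemma \ref{l:compact}. The piece of $f$ to the right of the minimum of its support is not the identity and fixes a positive number. So it has the form $\gamma(x)=qx+a$ with $a\ne0$, and it is realized on an open interval $V$. Let $J$ be an open interval with closure in $V$. For all $p\in P_0$ close enough to $1$, the map
\[
\gamma^{-1}d_p^{-1}\gamma d_p=t_{a(1-p)/(pq)}
\]
is realized at every point of $J$. Since $P_0$ is dense, arbitrarily small non-zero numbers are full on $J$. Hence $J$ is rich.

Next, let $\delta\in\Aff$ have slope $r$ and be realized at a point $x$ of a rich interval $J'$. By Lemma \ref{l:rich}(3), we may shrink $J'$ so that $\delta$ is realized at all of its points. Conjugation by $\delta$ shows that $\delta(J')$ is rich and
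\begin{equation}\label{e:scale}
\Lambda(\delta(J'))=r\Lambda(J').
\end{equation}
Every point of $U$ has the form $px$ with $p\in P_0$ and $x\in J$. Therefore $U$ is covered by rich intervals. Overlapping rich intervals have the same group by Lemma \ref{l:rich}(3), and $U$ is connected. So all rich intervals have the same group $B$.

Let $b\in B$ and $x,x+b\in U$. Divide the segment between $x$ and $x+b$ by points of $x+B$ into subsegments, each of which lies in a rich interval. This shows that $t_b$ is realized at $x$. Hence $U$ is rich and $\Lambda(U)=B$. The last assertion follows from \eqref{e:scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}(1)]
Put $B=\Lambda(U)$. Let $\Gamma$ be the set of maps $t_b\delta$, where $b\in B$ and $\delta$ is realized at some point. Clearly $\Gamma$ contains all realized maps.

Conversely, let $\gamma=t_b\delta\in\Gamma$ have slope $q$, and let $x,\gamma(x)\in U$. Choose $c\in B$ such that $\delta$ is realized at $x+c$. We have
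\[
\gamma=t_{b-qc}\,\delta\, t_c,
\]
and $b-qc\in B$ by Lemma \ref{l:Urich}. Since the elements of $B$ are full on $U$, the map $\gamma$ is realized at $x$.

It remains to see that $\Gamma$ is a group. Its elements normalize the group of translations by $B$. Given $\gamma_1,\gamma_2\in\Gamma$ and $x\in U$, we may therefore modify them by such translations so that $\gamma_1(x)$ and $\gamma_2\gamma_1(x)$ lie in $U$. Then $\gamma_1^{-1}$ and $\gamma_2\gamma_1$ are realized.
\end{proof}

\begin{Definition}
We denote the group $\Lambda(U)$ by $B(H)$.
\end{Definition}

By Lemma \ref{l:rich}, the translations in $\Gamma$ are exactly the translations by $B(H)$. Moreover, for any $0<\varepsilon'\le\varepsilon$, the group $B(H)$ is generated by the numbers $b$ such that $t_b$ is realized at some $x$ with $x,x+b<\varepsilon'$. In particular, it does not depend on $h_0$ or $\varepsilon$. Note also that if $h\in H$ and $x,h(x)\in U$, then $h_x^\pm\in\Gamma$, since these pieces are realized at points close to $x$.

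\subsection{From germs to elements}

For $y\in(0,1)$, let $H_{[y,1]}$ be the subgroup of $H$ which fixes $[y,1]$ pointwise.

\begin{Lemma}\label{l:moving}
The group $H_{[y,1]}$ has no fixed point in $(0,y)$.
\end{Lemma}

\begin{proof}
Let $\xi(y)$ be the infimum of the fixed points of $H_{[y,1]}$ in $(0,y]$. The function $\xi$ is non-decreasing, and $\xi(h(y))=h(\xi(y))$ for $h\in H$. By Lemma \ref{l:dilation}, $\xi(py)=p\xi(y)$ for $y\in U$ and all $p\le1$ in $P_0$. Since $P_0$ is dense, there is $\kappa\in[0,1]$ such that $\xi(y)=\kappa y$ on $U$.

Let $f$ be given by Lemma \ref{l:compact}, and let $y\in U$ lie to the right of its support. Suppose that $f$ moves every point of $(\alpha,\beta)$. The conjugates $d_pfd_p^{-1}$, for $p\le1$ in $P_0$, belong to $H_{[y,1]}$ and have no common fixed point in $(0,\beta)$. Hence $\kappa>0$.

Suppose that $\kappa<1$, and let $a$ be the minimum of the support of $f$. Choose a point $z$ which is moved by $f$ and satisfies $\kappa z<a$. Then
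\[
\kappa f(z)=\xi(f(z))=f(\xi(z))=f(\kappa z)=\kappa z,
\]
a contradiction. Thus $\xi(y)=y$ on $U$, and hence on $(0,1)$ by Remark \ref{r:push}.
\end{proof}

\begin{Lemma}\label{l:approx}
Let $f$ be locally in $H$ and let $K\subseteq(0,1)$ be a compact interval. Then some $h\in H$ coincides with $f$ on $K$. If $K$ contains the support of $f$, then $h$ can be chosen to be compactly supported.
\end{Lemma}

\begin{proof}
Let $a=\min K$. Let $z$ be the supremum of the points $y<1$ such that $f$ coincides with an element of $H$ on $[a,y]$. Then $z>a$. Suppose that $z<1$, and let $h_1\in H$ coincide with $f$ on an open interval $V$ containing $z$. Choose $y',y\in V$ with $a<y'<y<z$, and let $h\in H$ coincide with $f$ on $[a,y]$.

The element $v=h^{-1}h_1$ is the identity on $[y',y]$. By Lemma \ref{l:moving}, there is $u\in H_{[y,1]}$ with $u(a)>y'$. Then $u^{-1}vu$ is the identity on $[a,y]$ and coincides with $v$ on $[y,1]$. So $hu^{-1}vu$ coincides with $h$ on $[a,y]$ and with $h_1$ on $[y,1]$. This contradicts the definition of $z$, and proves the first claim.

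Now suppose that $K$ contains the support of $f$. Choose $w\in H$ with $w(K)\cap K=\emptyset$, and let $h\in H$ coincide with $f$ on an interval containing $K\cup w(K)$. Then $h$ is the identity on $w(K)$. Hence the commutator $hw^{-1}h^{-1}w$ coincides with $f$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}(2)]
Let $K\subseteq(0,1)$ be a compact interval containing the supports of $f_1$ and $f_2$. Choose a compactly supported $h_1\in H$ which coincides with $f_1$ on $K$. Let $K'\subseteq(0,1)$ be a compact interval containing $K$ and the support of $h_1$, and choose $h_2\in H$ which coincides with $f_2$ on $K'$. Then $h_i=f_ir_i$, where $r_1$ moves only points of $K'\setminus K$ and $r_2$ moves only points outside $K'$. So $r_1$ and $r_2$ commute with each other and with $f_1,f_2$. Therefore $[f_1,f_2]=[h_1,h_2]\in H$.
\end{proof}

\section{On the generation problem}\label{s:gen}

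From now on, $P$ is a non-cyclic subgroup of $\R_{>0}$ and $G=G_P$.

\subsection{Markings and congruence subgroups}

\begin{Definition}
Let $C$ be an ideal of $A$. A \emph{marking modulo $C$} is a locally constant function $\sigma$, with values in $A/C$, defined on the complement in $(0,1)$ of a finite subset of $A$. Two markings are identified if they agree outside a finite set. The group $A\rtimes P$ acts on $A/C$, and $G$ acts on the markings by
\[
(g\sigma)(g(x))=g_x(\sigma(x)).
\]
\end{Definition}

\begin{Lemma}\label{l:unique}
Let $H\le G$ satisfy the hypotheses of Theorem \ref{t:rigid}. Suppose that $H$ preserves a marking $\sigma$ modulo $C$ which vanishes near $0$. Then $B(H)\subseteq C$, and $H$ preserves no other marking modulo $C$ which vanishes near $0$.
\end{Lemma}

\begin{proof}
If $t_b$ is realized at $x$ and $\sigma$ vanishes near $x$ and $x+b$, then $b\in C$. Such numbers $b$ generate $B(H)$. For the second claim, every point of $(0,1)$ can be moved by $H$ into any neighborhood of $0$, so an invariant marking is determined by its values there.
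\end{proof}

\begin{Definition}
An ideal $\m$ of $A$ is \emph{admissible} if it is maximal, is non-zero, and does not contain $A_0$. An \emph{$\m$-chart} is a piecewise-linear homeomorphism $\phi\colon[0,1]\to[0,L]$ with slopes in $P$ and breakpoints in $A$, where $L\in\m$. It defines a marking modulo $\m$ by
\[
\sigma_\phi(x)=\phi_x^{-1}(0).
\]
The stabilizer $M_\phi$ of $\sigma_\phi$ in $G$ is a \emph{congruence subgroup of level $\m$}.
\end{Definition}

Equivalently, $g\in M_\phi$ if and only if all pieces of $\phi g\phi^{-1}$ lie in $\m\rtimes P$. For $F_{n_1,\dots,n_k}$ the admissible ideals are the ideals $\ell A$ with $\ell$ prime and $\ell\nmid dn_1\cdots n_k$. So this agrees with the definition in the introduction. Note that $\sigma_\phi$ vanishes near $0$, and that $L\equiv1\pmod{A_0}$ by Remark \ref{r:pieces}.

\begin{Lemma}\label{l:charts}
Let $\m$ be admissible.
\begin{itemize}
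\item[$(1)$] Let $\sigma$ be a marking modulo $\m$ with $\sigma(0^+)=0$ and $\sigma(1^-)=1$. Suppose that at each discontinuity $x$ we have, in $A/\m$,
\begin{equation}\label{e:star}
x-\sigma(x^+)\in P\cdot\big(x-\sigma(x^-)\big).
\end{equation}
Then $\sigma=\sigma_\phi$ for some $\m$-chart $\phi$.
\item[$(2)$] The markings $\sigma_\phi$, as $\phi$ ranges over the $\m$-charts, form one infinite orbit of $G$.
\end{itemize}
In particular, the congruence subgroups of level $\m$ form one conjugacy class and have infinite index.
\end{Lemma}

\begin{proof}
$(1)$ Let $0=x_0<\dots<x_r=1$ be points of $A$ such that $\sigma=s_i$ on $(x_{i-1},x_i)$. Put $q_1=1$. By \eqref{e:star}, we can choose $q_2,\dots,q_r\in P$ successively so that
\[
q_{i+1}(x_i-s_{i+1})=q_i(x_i-s_i)\quad\text{in }A/\m .
\]
Let $\phi$ fix $0$ and have slope $q_i$ on $[x_{i-1},x_i]$, and write its $i$-th piece as $q_ix+a_i$. We have $a_1=0$ and $a_{i+1}=a_i+(q_i-q_{i+1})x_i$. By induction, $a_i\equiv-q_is_i\pmod\m$. Hence $\phi(1)\equiv q_r(1-s_r)\equiv0$, so $\phi$ is an $\m$-chart, and $\sigma_\phi=\sigma$.

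$(2)$ We have $g\sigma_\phi=\sigma_{\phi g^{-1}}$, so these markings form an invariant set. Let $\phi$ and $\psi$ be $\m$-charts onto $[0,L]$ and $[0,L']$. Since $\m+A_0=A$, we have
\[
L-L'\in\m\cap A_0=A_0\m .
\]
By Lemma \ref{l:BS}, there is a map $\theta\colon[0,L']\to[0,L]$ with slopes in $P$ and breakpoints in $\m$. Its pieces lie in $\m\rtimes P$, so $\sigma_{\theta\psi}=\sigma_\psi$. The element $g=\phi^{-1}\theta\psi$ of $G$ therefore takes $\sigma_\psi$ to $\sigma_\phi$.

Finally, choose $p\in P$ with $p\not\equiv1\pmod\m$. There are infinitely many $x\in A\cap(0,1)$ with $(1-p)x\equiv1\pmod\m$. For each of them, the marking which equals $0$ on $(0,x)$ and $1$ on $(x,1)$ satisfies the hypotheses of $(1)$.
\end{proof}

\subsection{The generation criterion}

In this subsection $H\le G$ is a subgroup such that
\begin{equation}\label{e:hyp}
H[G,G]=G\quad\text{and}\quad H\text{ has no fixed point in }(0,1).
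\end{equation}
By Lemma \ref{l:onto}, the group of slopes of $H$ at each end of $[0,1]$ is $P$. So Section \ref{s:rigid} applies, and we keep its notation. The group $\Gamma$ lies in $A_0\rtimes P$ and contains every $d_p$ with $p\in P$. Hence
\[
\Gamma=B\rtimes P,
\]
where $B=B(H)$ is a non-zero ideal of $A$ contained in $A_0$.

Lemma \ref{l:dilation} also holds at the point $1$. Thus there is an interval $U'=(1-\varepsilon',1)$ such that, for each $p\le1$ in $P$, some element of $H$ coincides on $U'$ with
\[
e_p(x)=1+p(x-1).
\]
Since $P$ is dense, we have the following.

\begin{Remark}\label{r:discrete}
A discrete subset of $U'$ which is mapped into itself by all of these maps $e_p$ is empty.
\end{Remark}

\begin{Lemma}\label{l:marking}
The group $H$ preserves a marking $\sigma$ modulo $B$ such that the following hold.
\begin{itemize}
\item[$(1)$] If $v\in H$ and $v(x)\in U$, then $\sigma(x^\pm)=(v_x^\pm)^{-1}(0)$. In particular, $\sigma=0$ on $U$.
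\item[$(2)$] On $U'$, the marking $\sigma$ is constant. Its value is represented by some $s\in A_0$ with $A_0(1-s)\subseteq B$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $x\in(0,1)$, choose $v\in H$ with $v(x)\in U$, and define $\sigma(x^\pm)$ by the formula in $(1)$. If $w$ is another choice, then the pieces of $wv^{-1}$ at $v(x)$ lie in $\Gamma$, which fixes $0\in A/B$. So $\sigma(x^\pm)$ is well defined. It lies in $A_0/B$, and $\sigma(h(x)^\pm)=h_x^\pm(\sigma(x^\pm))$ for all $h\in H$.

On any interval $(0,y]$ with $y<1$, a single $v$ can be used. So $\sigma$ has finitely many discontinuities there, all in $A$. By Remark \ref{r:discrete}, it has none in $U'$. Hence $\sigma$ is a marking. If $s\in A_0$ represents its value on $U'$, then $e_p(s)\equiv s\pmod B$ for all $p\le1$ in $P$. That is, $(p-1)(1-s)\in B$, and these numbers $p-1$ generate $A_0$.
\end{proof}

\begin{Lemma}\label{l:small}
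If $B\ne A_0$, then $H$ is contained in a congruence subgroup.
\end{Lemma}

\begin{proof}
Let $\sigma$ and $s$ be as in Lemma \ref{l:marking}. The product of the ideal $B+A(1-s)$ with $A_0$ lies in $B$, so this ideal is proper. Let $\m$ be a maximal ideal containing it. Then $\m\ne0$. Also $s\equiv1\pmod\m$, so $A_0\not\subseteq\m$. Thus $\m$ is admissible.

Reduce $\sigma$ modulo $\m$. Then $\sigma(0^+)=0$ and $\sigma(1^-)=1$. Let $x$ be a discontinuity, and choose $v\in H$ with $v(x)\in U$. The affine map $v_x^\pm$ takes $x$ to $v(x)$ and $\sigma(x^\pm)$ to $0$. Hence
\[
v'(x^-)\big(x-\sigma(x^-)\big)=v(x)=v'(x^+)\big(x-\sigma(x^+)\big)\quad\text{in }A/\m,
\]
which gives \eqref{e:star}. By Lemma \ref{l:charts}, $\sigma=\sigma_\phi$ for some $\m$-chart $\phi$, and $H\le M_\phi$.
\end{proof}

\begin{Lemma}\label{l:full}
If $B=A_0$, then every element of $G$ is locally in $H$.
\end{Lemma}

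\begin{proof}
Here $\Gamma=A_0\rtimes P$. Fix a class $c$ and put
\[
Q_c=\{j_h(x)\mid h\in H,\ x\in c\cap U,\ h(x)\in U\}.
\]
Let $q=j_h(x)\in Q_c$ and let $y\in c\cap U$. Compose $h$ on the right with an element realizing the translation from $y$ to $x$. Then compose on the left with an element realizing the inverse of the resulting left piece at $y$. We obtain an element of $H$ which fixes $y$, has slope $1$ to its left and has slope $q$ to its right. In particular, $Q_c$ is a subgroup of $P$.

We claim that $Q_c=P$. For $x\in c\cap(0,1)$, choose $v\in H$ with $v(x)\in U$, and let $\lambda(x)$ be the image of $j_v(x)$ in $P/Q_c$. By \eqref{e:chain}, this does not depend on $v$, and
\[
j_h(x)Q_c=\lambda(x)\,\lambda(h(x))^{-1}\qquad(h\in H).
\]
The set of points where $\lambda$ is non-trivial meets each interval $(0,y]$, $y<1$, in a finite set. By the last formula and Remark \ref{r:discrete}, it does not meet $U'$. So it is finite. Multiplying the formula over all $x\in c\cap(0,1)$, we get $\chi_c(h)\in Q_c$. By \eqref{e:hyp} and Lemma \ref{l:onto},
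\[
P=\chi_c(G)=\chi_c(H)\subseteq Q_c,
\]
as claimed.

Now let $g\in G$ and $x\in(0,1)$. Multiplying $g$ on both sides by elements of $H$, we may assume that $x,g(x)\in U$. The piece $g_x^-$ lies in $\Gamma$, so it is realized at $x$, and we may assume that it is the identity. If $j_g(x)=1$, then $g$ is the identity near $x$. Otherwise $x$ lies in a class $c$, and $j_g(x)\in Q_c$. The element constructed in the first paragraph then coincides with $g$ near $x$.
\end{proof}

\begin{Theorem}\label{t:criterion}
Let $P$ be non-cyclic and let $H\le G=G_P$ satisfy \eqref{e:hyp}. If $B(H)=A_0$, then $H=G$. Otherwise $H$ is contained in a congruence subgroup, and so $H\ne G$.
\end{Theorem}

\begin{proof}
The second assertion follows from Lemmas \ref{l:small} and \ref{l:charts}. Suppose that $B(H)=A_0$. By Lemma \ref{l:full} and Theorem \ref{t:rigid}(2), $H$ contains $[G_c,G_c]$.

Let $g\in G$ and $f\in G_c$. By Corollary \ref{c:extend}(1), $g$ coincides on the support of $f$ with some $g_1\in G_c$, so $gfg^{-1}=g_1fg_1^{-1}$. Hence $G_c$ is central modulo $[G_c,G_c]$. Since $G=H[G,G]$ and $[G,G]\le G_c$, it follows that
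\[
[G,G]\le[H,H]\,[G_c,G_c]\le H .
\]
Therefore $H=G$.
\end{proof}

\subsection{The algorithm}

Let $G=F_{n_1,\dots,n_k}$ with $k\ge2$. Theorem \ref{t:criterion} proves the criterion in Theorem \ref{t:gen}. It remains to make it effective.

\medskip
\noindent\textbf{Input:} A finite set $X\subseteq G$, generating a subgroup $H$.

\noindent\textbf{Output:} \textbf{True} if $H=G$, and \textbf{False} otherwise.

\begin{enumerate}
\item If $\pi(X)$ does not generate $\pi(G)$, or if the elements of $X$ have a common fixed point in $(0,1)$, return \textbf{False}.
\item Choose an element of $X^{\pm1}$ with slope less than $1$ at $0$, and an interval $U=(0,\varepsilon)$ on which it is linear. Choose $U'$ in the same way at $1$, and a point $y\in A\cap U'$.
\item Enumerate $H$ until an element $v$ with $v(y)\in U$ is found.
\item Define a step function $\tau\colon(0,1)\to A$ by $\tau(x)=v_x^{-1}(0)$ for $x<y$, and $\tau(x)=\tau(y^-)$ for $x>y$.
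\item Compute the ideal $C$ of $A$ generated by the finitely many values of the step functions
\[
x\mapsto\tau(h(x))-h_x(\tau(x)),\qquad h\in X.
\]
\item If $C=dA$, return \textbf{True}. Otherwise return \textbf{False}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:gen}]
By Lemma \ref{l:ab}, Step 1 tests \eqref{e:hyp}. It involves only the fixed subgroup $\pi(G)$ of $\Z^{k(d+1)}$ and finitely many rational affine maps. If \eqref{e:hyp} holds, then the choices in Step 2 are possible, and Step 3 ends by Remark \ref{r:push}. Since $A$ is a localization of $\Z$, Step 5 is the computation of a greatest common divisor.

By Lemma \ref{l:marking}, the reduction of $\tau$ modulo $B(H)$ is preserved by $H$. Hence $C\subseteq B(H)$. Conversely, the reduction of $\tau$ modulo $C$ is preserved by $X$, and $\tau$ vanishes near $0$. By Lemma \ref{l:unique}, $B(H)\subseteq C$. Thus $C=B(H)$, and the output is correct by Theorem \ref{t:criterion}.
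\end{proof}

\section{Maximal subgroups}\label{s:max}

We continue to assume that $P$ is non-cyclic and $G=G_P$.

\begin{Lemma}\label{l:point}
For every $\alpha\in(0,1)$, the stabilizer $G_\alpha$ is a maximal subgroup of $G$.
\end{Lemma}

\begin{proof}
Let $g\in G$. By Corollary \ref{c:extend}(1), there is $f\in G_c$ with $f(\alpha)=g(\alpha)$. Choose $u\in G$ which moves the support of $f$ to the left of $\alpha$. The commutator $fuf^{-1}u^{-1}$ takes $\alpha$ to $g(\alpha)$. Hence $G_\alpha[G,G]=G$.

Bumps show that $G_\alpha\ne G$ and that $G_\alpha$ fixes no other point of $(0,1)$. So any subgroup $H$ which properly contains $G_\alpha$ satisfies \eqref{e:hyp}. It contains all elements of $G$ with support in $(0,\alpha)$, so $B(H)=A_0$ by Corollary \ref{c:extend}(2). By Theorem \ref{t:criterion}, $H=G$.
\end{proof}

\begin{Lemma}\label{l:cong}
Let $\phi\colon[0,1]\to[0,L]$ be an $\m$-chart and let $M=M_\phi$.
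\begin{itemize}
\item[$(1)$] For every $g\in G$, the map $\tilde g=\phi^{-1}d_L\,g\,d_L^{-1}\phi$ belongs to $M$. It has the same slope at $0$ as $g$, and $\chi_c(\tilde g)=\chi_c(g)$ for every class $c$.
\item[$(2)$] $M$ acts minimally on $(0,1)$, and $B(M)=A_0\m$.
\item[$(3)$] $M$ is not contained in any other congruence subgroup.
\end{itemize}
\end{Lemma}

\begin{proof}
$(1)$ The map $d_Lgd_L^{-1}$ of $[0,L]$ has slopes in $P$ and breakpoints in $LA\subseteq\m$. By Remark \ref{r:pieces}, $\tilde g\in M$. Since $L\equiv1\pmod{A_0}$, each breakpoint $Lx$ of $d_Lgd_L^{-1}$ lies in the same class as the corresponding breakpoint $x$ of $g$, and the jumps are equal. The map $\phi$ preserves classes. So by \eqref{e:chain}, conjugation by $\phi$ does not change the product of the jumps over a class.

$(2)$ By $(1)$, $M$ has no fixed point in $(0,1)$, and its group of slopes at $0$ is $P$. Minimality follows from Lemma \ref{l:dilation} and Remark \ref{r:push}. By Lemma \ref{l:unique}, $B(M)\subseteq\m\cap A_0=A_0\m$. Conversely, $M$ contains every element of $G$ which has breakpoints in $\m$ and is supported close enough to $0$. So $A_0\m\subseteq B(M)$ by Corollary \ref{c:extend}(2).

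$(3)$ Suppose that $M\le M_\psi$, where $\psi$ is an $\m'$-chart. By Lemma \ref{l:unique}, $A_0\m\subseteq\m'$. Since $\m'$ is prime and does not contain $A_0$, we get $\m'=\m$. The uniqueness in Lemma \ref{l:unique} now gives $\sigma_\psi=\sigma_\phi$.
\end{proof}

\begin{Theorem}\label{t:general}
Let $P$ be any non-cyclic subgroup of $\R_{>0}$. The maximal subgroups of $G=G_P$ are exactly the normal subgroups of prime index, the stabilizers of the points of $(0,1)$, and the congruence subgroups $M$ such that $M[G,G]=G$.
\end{Theorem}

\begin{proof}
Let $M$ be maximal. If it contains $[G,G]$, then it is normal of prime index. Otherwise $M[G,G]=G$. If $M$ fixes a point of $(0,1)$, then it is the stabilizer of that point. If not, then by Theorem \ref{t:criterion} it is contained in a congruence subgroup, and hence equals it.

Conversely, subgroups of prime index are maximal, and so are point stabilizers by Lemma \ref{l:point}. Let $M$ be a congruence subgroup with $M[G,G]=G$, and let $M\le H<G$. Then $H$ satisfies \eqref{e:hyp}. By Theorem \ref{t:criterion}, it is contained in a congruence subgroup, which is $M$ by Lemma \ref{l:cong}(3). So $H=M$.
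\end{proof}

\begin{proof}[Proof of Corollary \ref{c:PL}]
Take $P=\R_{>0}$. Then $A=\R$ has no admissible ideals, so there are no congruence subgroups. The group $G_c$ is simple and non-abelian \cite{E}. Hence the abelianization of $G$ is $P\times P$, which is divisible and has no subgroup of prime index.
\end{proof}

To distinguish the congruence subgroups up to isomorphism, we use Rubin's theorem \cite{R} in the following form (see also \cite{BMRT}). Call a group of increasing homeomorphisms of $(0,1)$ \emph{locally moving} if, for every open interval $V$, the subgroup of elements which move only points of $V$ has no fixed point in $V$. Then every isomorphism between locally moving groups is conjugation by a homeomorphism of $(0,1)$.

\begin{Proposition}\label{p:iso}
Let $G=F_{n_1,\dots,n_k}$ with $k\ge2$, and let $M\le G$ be a congruence subgroup of level $\ell$. Let $N$ be a congruence subgroup of $G$ or a Thompson--Stein group. If $M\cong N$, then $N$ is a congruence subgroup of level $\ell$.
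\end{Proposition}

\begin{proof}
Choose $q\in P$ with $q\ne1$ and $q\equiv1\pmod{\ell A}$. If $M=M_\phi$, then $\phi M\phi^{-1}$ contains every bump on $[0,L]$ with slopes $q^{\pm1}$. Hence $M$ is locally moving, and all small positive elements of $A$ are breakpoints of elements of $M$. The same holds for $N$, with its own ring of breakpoints.

By Rubin's theorem, $N=\theta M\theta^{-1}$ for a homeomorphism $\theta$. The reflection $x\mapsto1-x$ normalizes every Thompson--Stein group and permutes the congruence subgroups of each level. So we may assume that $\theta$ is increasing. It then induces an order-preserving isomorphism between the groups of slopes at $0$, which has the form $p\mapsto p^\alpha$ for some $\alpha>0$.

Let $h_0$ and $U$ be chosen for $M$ as in Section \ref{s:rigid}. Let $V\subseteq\theta(U)$ be an open interval with left endpoint $0$ on which $\theta h_0\theta^{-1}$ is linear. For $p\le1$ in $P$, let $h\in M$ coincide with $d_p$ on $U$. The map $\theta h\theta^{-1}$ is linear near $0$ and commutes with $\theta h_0\theta^{-1}$ on $V$, so it is linear on $V$. Thus $\theta(px)=p^\alpha\theta(x)$ for $x\in\theta^{-1}(V)$. Since $P$ is dense, $\theta(x)=\mu x^\alpha$ near $0$ for some $\mu>0$.

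The group $M$ realizes non-trivial translations arbitrarily close to $0$, and their conjugates by $\theta$ are piecewise linear. This forces $\alpha=1$. So $N$ has slope group $P$ at $0$, and $N$ is either $G$ or a congruence subgroup of $G$. Comparing breakpoints near $0$ gives $\mu A=A$. Comparing translations gives
\[
B(N)=\mu B(M)=\ell dA .
\]
Since $B(G)=dA$, the claim follows from Lemma \ref{l:cong}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
Let $M$ be a congruence subgroup. By Lemma \ref{l:cong}(1), $\pi(M)=\pi(G)$. So $M[G,G]=G$ by Lemma \ref{l:ab}, and the list of maximal subgroups is given by Theorem \ref{t:general}. The remaining assertions are Lemma \ref{l:charts}, Lemma \ref{l:cong}(2) and Proposition \ref{p:iso}.
\end{proof}

\begin{Corollary}
Let $H\le F_{n_1,\dots,n_k}$ have no fixed point in $(0,1)$ and a non-cyclic group of slopes at $0$. Then $H$ is contained in only finitely many maximal subgroups of infinite index.
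\end{Corollary}

\begin{proof}
All such maximal subgroups are congruence subgroups. By Lemma \ref{l:unique}, at most one of them has a given level $\ell$, and then $B(H)\subseteq\ell A$. Since $B(H)\ne0$, there are finitely many such primes.
\end{proof}

\section{Further research}\label{s:open}

The generation problem is a special case of the subgroup membership problem. For the subgroups in Theorem \ref{t:rigid}, a compactly supported element which is locally in $H$ can fail to belong to $H$ only for an abelian reason. This suggests the following question.

\begin{Problem}
Is the membership problem decidable for the finitely generated subgroups of $F_{n_1,\dots,n_k}$ which have no fixed point in $(0,1)$ and a non-cyclic group of slopes at $0$?
\end{Problem}

We used Stein's computation of the abelianization to show that every congruence subgroup is maximal. For other groups of slopes, Theorem \ref{t:general} leaves one point to be settled.

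\begin{Problem}
For which non-cyclic groups $P$ and admissible ideals $\m$ do the congruence subgroups of level $\m$ map onto the abelianization of $G_P$?
\end{Problem}

Finally, Stein also studied the analogues of these groups on the circle. There, the abelianization no longer forces a subgroup to have a non-cyclic group of slopes at some fixed point, and our argument has no starting point.

\begin{Problem}
Is the generation problem decidable in the circle group $T_{2,3}$?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{AN} V.~Aiello and T.~Nagnibeda, \emph{On the oriented Thompson subgroup $\vec F_3$ and its relatives in higher Brown--Thompson groups}, J. Algebra Appl. \textbf{21} (2022), 2250139.

\bibitem{AN2} V.~Aiello and T.~Nagnibeda, \emph{On the 3-colorable subgroup $\mathcal F$ and maximal subgroups of Thompson's group $F$}, Ann. Inst. Fourier \textbf{73} (2023), 783--828.

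\bibitem{BS} R.~Bieri and R.~Strebel, \emph{On Groups of PL-homeomorphisms of the Real Line}, Math. Surveys Monogr. \textbf{215}, Amer. Math. Soc., 2016.

\bibitem{BrS} M.~G.~Brin and C.~C.~Squier, \emph{Presentations, conjugacy, roots, and centralizers in groups of piecewise linear homeomorphisms of the real line}, Comm. Algebra \textbf{29} (2001), 4557--4596.

\bibitem{B} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{BMRT} J.~Brum, N.~Matte Bon, C.~Rivas and M.~Triestino, \emph{Locally moving groups and laminar actions on the line}, arXiv:2104.14678.

\bibitem{E} D.~B.~A.~Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

\bibitem{G1} G.~Golan-Polak, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc. \textbf{292} (2023), no.~1451.

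\bibitem{G2} G.~Golan-Polak, \emph{On maximal subgroups of Thompson's group $F$}, Groups Geom. Dyn. \textbf{19} (2025), 797--860.

\bibitem{G3} G.~Golan, \emph{Higman--Thompson groups $F_n$ all the way down}, arXiv:2607.04038.

\bibitem{G4} G.~Golan, \emph{Finiteness properties of closed subgroups of Thompson's group $F$}, arXiv:2609.14702.

\bibitem{GS2} G.~Golan and E.~Sapir, \emph{On the generation problem in Thompson's groups $F_n$}, arXiv:2606.00863.

\bibitem{GS1} G.~Golan and M.~Sapir, \emph{On subgroups of R.~Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8857--8878.

\bibitem{Mat} H.~Matui, \emph{Maximal subgroups of topological full groups of shifts of finite type}, arXiv:2610.20024.

\bibitem{N} I.~Nakai, \emph{Separatrices for non solvable dynamics on $\mathbb C,0$}, Ann. Inst. Fourier \textbf{44} (1994), 569--599.

\bibitem{R} M.~Rubin, \emph{On the reconstruction of topological spaces from their groups of homeomorphisms}, Trans. Amer. Math. Soc. \textbf{312} (1989), 487--538.

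\bibitem{Sav1} D.~Savchuk, \emph{Some graphs related to Thompson's group $F$}, in: Combinatorial and Geometric Group Theory, Trends Math., Birkh\"auser, Basel, 2010, 279--296.

\bibitem{Sav2} D.~Savchuk, \emph{Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set}, Geom. Dedicata \textbf{175} (2015), 355--372.

\bibitem{St} M.~Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. \textbf{332} (1992), 477--514.

\end{thebibliography}

\end{document}
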